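\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bv}{\boldsymbol{v}}
\newcommand{\Bz}{\boldsymbol{z}}
\newcommand{\Bf}{\boldsymbol{f}}
\newcommand{\BF}{\boldsymbol{F}}
\newcommand{\BU}{\boldsymbol{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\inte}{\int_{-1}^1}

\begin{document}

\title[An energy proof of the stability of Poiseuille flows]
{An energy proof of the uniform structural stability of Poiseuille flows in a periodic strip}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Sha, Wang and Xie that Poiseuille flow in a two dimensional periodic strip is structurally stable, uniformly in the flux. The linearized vorticity equation is tested with two functions: the stream function divided by the Poiseuille profile, and the vorticity minus a piecewise linear function. One argument covers all frequencies and fluxes, and no boundary layer equation is solved. The result is also stronger: the linearized problem satisfies an $H^2$ estimate with an absolute constant, for every flux and every period. Existence under large forces and uniqueness under a bound on the vertical velocity follow for the nonlinear problem.
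\end{abstract}

\maketitle

\section{Introduction and Main Results}

Leray's problem (see \cite{Galdi}) asks for solutions of the steady Navier--Stokes system
\begin{equation}\label{NS}
-\Delta\Bu+\Bu\cdot\nabla\Bu+\nabla p=\BF,\qquad \operatorname{div}\Bu=0
\end{equation}
in an unbounded channel which approach a shear flow in each outlet. In the straight channel $|y|<1$, the velocity $\Bu=(u_1,u_2)$ is required to vanish on the walls and to carry a given flux:
\begin{equation}\label{BC}
\Bu(x,\pm1)=0,\qquad \inte u_1(x,y)\,dy=\Phi .
\end{equation}
After a reflection in $x$ we may take $\Phi\ge0$. For $\BF=0$, the shear flow selected by \eqref{BC} is the Poiseuille flow
\[
\BU=\Big(\frac34\Phi\,w(y),\,0\Big),\qquad w(y)=1-y^2 .
\]

Amick \cite{Amick} and Ladyzhenskaya and Solonnikov \cite{LS} solved Leray's problem for small flux. For large flux one is led to the linearization at $\BU$. Rabier inverted it for symmetric flows \cite{Rabier1}, and for general flows under a restriction on the flux \cite{Rabier2}. Estimates independent of the flux were obtained by Wang and Xie \cite{WX} for axisymmetric flows in a pipe. Sha, Wang and Xie proved such estimates in a strip of period $2\pi L$, first for $L$ below a certain constant \cite{SWX1}, and then for $\Phi\ge\tilde C(1+L)^{63}$ \cite{SWX2}. Both proofs separate several ranges of frequencies. In the main range the solution is assembled from five parts, which involve a problem with slip boundary conditions, boundary layers built from the Airy function, irrotational flows and error terms.

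More recently, Galdi, Gazzola, Korobkov, Ren and Sperone \cite{GGKRS} inverted the linearization in the infinite strip for every flux. They use an elementary identity due to McLeod (see \cite[Chapter 10]{HM}). It controls the velocity in $H^1$, and Stokes regularity then gives an $H^2$ bound whose constant depends on the flux. Here we show that McLeod's test function, together with one more, gives the uniform estimates.

Let $\Omega=\mathbb T_{2\pi L}\times(-1,1)$. The perturbation $\Bv=\Bu-\BU$ solves the linearized system
\begin{equation}\label{lin}
-\Delta\Bv+\BU\cdot\nabla\Bv+\Bv\cdot\nabla\BU+\nabla P=\BF,\qquad \operatorname{div}\Bv=0\quad\text{in }\Omega,
\end{equation}
with $\BF$ replaced by $\BF-\Bv\cdot\nabla\Bv$, under the conditions
\begin{equation}\label{linBC}
\Bv(x,\pm1)=0,\qquad \inte v_1(x,y)\,dy=0 .
\end{equation}
Solutions are understood to lie in $H^2(\Omega)$. The gradient of the pressure is periodic, but the pressure itself need not be. The space $H^{5/3}$ is normed by interpolation, so that $\|\cdot\|_{H^1}\le\|\cdot\|_{H^{5/3}}\le\|\cdot\|_{H^2}$. We write $\Q h$ for $h$ minus its average in $x$.

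Our main result concerns the linearized problem.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ with the following property. For all $L>0$, $\Phi\ge0$ and $\BF\in L^2(\Omega)$, the problem \eqref{lin}--\eqref{linBC} has exactly one solution $\Bv\in H^2(\Omega)$, and
\begin{equation}\label{main}
\|\Bv\|_{H^{5/3}(\Omega)}\le\|\Bv\|_{H^2(\Omega)}\le C\|\BF\|_{L^2(\Omega)} .
\end{equation}
Moreover,
\begin{equation}\label{decay}
\|\Q\Bv\|_{L^2(\Omega)}\le C(1+L)^{5/3}(1+\Phi)^{-2/3}\|\BF\|_{L^2(\Omega)} .
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{SWX1}, where the period is restricted and the $H^2$ bound carries a factor $1+\Phi^{1/4}$. It also removes the lower bound on the flux from \cite[Theorem 1.1]{SWX2}. The estimate \eqref{decay} is needed only for the nonlinear problem.
\end{remark}

\begin{remark}
The test function $\psi/w$, where $\psi$ is the stream function, and the real part of the resulting identity are McLeod's; see \cite[Proposition 1]{GGKRS}. The imaginary part rests on the classical divergence form of the Rayleigh operator \cite{Howard}. Related quotient estimates are used for the steady inviscid limit in \cite{GI,IZ}. The cancellation obtained by testing with the vorticity is also known: it is used in \cite{CEW} without walls and in \cite{SWX1} with slip conditions. Extending boundary values into a thin layer is the familiar device of Leray and Hopf (see \cite{Galdi}).

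To our knowledge, what is new is the way these are combined. We use the imaginary part and the boundary term of McLeod's identity, both of which are discarded in \cite[Proposition 1]{GGKRS}. They make the vorticity on the walls small enough that the vorticity test works under the no-slip condition.
\end{remark}

Theorem \ref{thm1} has the following consequences for the nonlinear problem. In both, $L_0>0$ is arbitrary.

\begin{theorem}\label{thm2}
There are constants $\varepsilon,C>0$, depending only on $L_0$, such that if $L\le L_0$, $\Phi\ge0$ and
\begin{equation}\label{force}
\|\BF\|_{L^2(\Omega)}\le\varepsilon(1+\Phi)^{1/6},
\end{equation}
then \eqref{NS}--\eqref{BC} has a solution $\Bu\in H^2(\Omega)$ with
\begin{equation}\label{nonlin}
\|\Bu-\BU\|_{H^2(\Omega)}+(1+\Phi)^{2/3}\|u_2\|_{L^2(\Omega)}\le C\|\BF\|_{L^2(\Omega)} .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm3}
There is a constant $\varepsilon_1>0$, depending only on $L_0$, such that the following holds once $\varepsilon=\varepsilon(L_0)$ is small enough. Under the hypotheses of Theorem \ref{thm2}, exactly one solution of \eqref{NS}--\eqref{BC} satisfies
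\begin{equation}\label{class}
\|u_2\|_{H^1(\Omega)}\le\varepsilon_1(1+\Phi)^{1/12},
\end{equation}
and this solution obeys \eqref{nonlin}. In particular, if $\BF=0$, then \eqref{class} forces $\Bu=\BU$.
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 1.2 and 1.3]{SWX1}. The first of those assumes that $\|\BF\|_{L^2}$ is small, or that $\Phi$ is large and $\|\BF\|_{L^2}\le\Phi^{1/32}$. In both cases \eqref{force} holds, and the uniqueness class there, in which $\|\Bu-\BU\|_{H^{5/3}}\le C\|\BF\|_{L^2}$, lies within \eqref{class}. In the second case \eqref{nonlin} also gives $\|u_2\|_{L^2}\le C\Phi^{1/32-2/3}\le\Phi^{-7/12}$. The other theorem assumes $\BF=0$ and that $\|u_2\|_{H^1}$ is small, or at most $\Phi^{1/60}$ with $\Phi$ large. Again \eqref{class} holds.
\end{remark}

Section \ref{sec2} reduces the linearized problem to an ordinary differential equation and applies the first test function. Section \ref{sec3} applies the second and proves Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec4} and \ref{sec5}. The appendix records the calculus inequalities that we use. No result of the papers cited above is assumed.

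\section{Stream function formulation and basic estimates}\label{sec2}

Throughout, $\|\cdot\|$ and $\langle h_1,h_2\rangle=\inte h_1\cdot\overline{h_2}\,dy$ are the norm and inner product of $L^2(-1,1)$, for scalar or vector functions, and $\|\cdot\|_\Omega$ is the norm of $L^2(\Omega)$. In Sections \ref{sec2} and \ref{sec3}, $C$ denotes absolute constants.

\subsection{Stream function formulation}
A divergence free field $\Bv\in H^2(\Omega)$ satisfies \eqref{linBC} if and only if $\Bv=(-\partial_y\Psi,\partial_x\Psi)$ with $\Psi\in H^3(\Omega)$ and $\Psi=\partial_y\Psi=0$ at $y=\pm1$. Indeed, one takes $\Psi=-\int_{-1}^yv_1(x,t)\,dt$. The momentum equation in \eqref{lin} holds for some pressure if and only if its curl holds, that is,
\[
-\Delta^2\Psi+\frac34\Phi\,\partial_x(w\Delta\Psi+2\Psi)=\partial_xF_2-\partial_yF_1 .
\]
Fix $n\in\mathbb Z$, and put $k=n/L$ and $R=\frac34\Phi k$. Let $\psi(y)$ and $F_{j,n}(y)$ be the coefficients of $e^{ikx}$ in $\Psi$ and $F_j$. Then
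\begin{equation}\label{OS}
\left\{
\begin{aligned}
&-\omega''+k^2\omega+iR(w\omega+2\psi)=ikF_{2,n}-F_{1,n}',\\
&\omega=\psi''-k^2\psi,\qquad \psi(\pm1)=\psi'(\pm1)=0 .
\end{aligned}
\right.
\end{equation}
In the estimates for \eqref{OS}, $k$ and $R$ may be any real numbers, including zero.

Suppose that the data and $\psi$ are smooth on $[-1,1]$. Set
\[
D\phi=(ik\phi,\phi'),\qquad \sigma=\frac{\psi}{w},\qquad g=D\sigma,\qquad G=(-F_{2,n},F_{1,n}).
\]
Since $w$ has simple zeros at $\pm1$, the function $\sigma$ is smooth on $[-1,1]$ and $\sigma(\pm1)=0$. As $w''=-2$, we have $w\omega+2\psi=(w^2\sigma')'-k^2w^2\sigma$. Hence
\begin{equation}\label{Ray}
\langle w\omega+2\psi,\phi\rangle=-\langle w^2g,D\phi\rangle\qquad\text{for all }\phi\in H^1(-1,1),
\end{equation}
and \eqref{OS} gives
\begin{equation}\label{weak}
\langle D\omega-iRw^2g-G,\,D\phi\rangle=0\qquad\text{for all }\phi\in H^1_0(-1,1).
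\end{equation}

\subsection{A priori estimates and existence for the stream function}

\begin{lemma}\label{basic}
Let $\psi$ be a smooth solution of \eqref{OS} with smooth data, and put $b^2=|\omega(1)|^2+|\omega(-1)|^2$. Then
\begin{equation}\label{re}
\inte w\big(|g'|^2+k^2|g|^2\big)\,dy+2\|g\|^2+\frac{b^2}{8}\le\|G\|\,\|g\|
\end{equation}
and
\begin{equation}\label{im}
|R|\,\|wg\|^2\le\big(\|G\|+\|D\omega\|\big)\|g\| .
\end{equation}
\end{lemma}

\begin{proof}
The choice $\phi=\sigma$ in \eqref{weak} gives
\begin{equation}\label{test1}
\langle D\omega,g\rangle-iR\|wg\|^2=\langle G,g\rangle,
\end{equation}
and \eqref{im} follows at once.

To compute the real part, let $s=\sigma''-k^2\sigma$. Then
\[
\omega=ws-4y\sigma'-2\sigma,\qquad \omega(\pm1)=\mp4\sigma'(\pm1),
\]
and therefore
\[
-\langle D\omega,g\rangle=\langle\omega,s\rangle-\big[\omega\overline{\sigma'}\big]_{-1}^1=\langle\omega,s\rangle+\frac{b^2}{4}.
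\]
We integrate by parts once in each of the three terms of $\langle\omega,s\rangle$, using $\sigma(\pm1)=0$:
\begin{align*}
\langle ws,s\rangle&=\inte w\big(|\sigma''|^2+2k^2|\sigma'|^2+k^4|\sigma|^2\big)\,dy+2k^2\|\sigma\|^2,\\
\operatorname{Re}\langle-4y\sigma',s\rangle&=-2\inte y\big(|\sigma'|^2-k^2|\sigma|^2\big)'\,dy
=2\|\sigma'\|^2-2k^2\|\sigma\|^2-\frac{b^2}{8},\\
\langle-2\sigma,s\rangle&=2\|g\|^2 .
\end{align*}
The first integrand is $w(|g'|^2+k^2|g|^2)$. Thus $-\operatorname{Re}\langle D\omega,g\rangle$ equals the left side of \eqref{re} plus $2\|\sigma'\|^2$. By \eqref{test1} it also equals $-\operatorname{Re}\langle G,g\rangle$, which proves \eqref{re}.
\end{proof}

\begin{lemma}\label{exist}
For smooth data, \eqref{OS} has exactly one smooth solution.
\end{lemma}

\begin{proof}
The solutions of the fourth order equation with $\psi(-1)=\psi'(-1)=0$ form a complex affine space of dimension two. The affine map $\psi\mapsto(\psi(1),\psi'(1))\in\mathbb C^2$ is injective on this space, by \eqref{re} with $G=0$. Hence it is bijective.
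\end{proof}

\section{Uniform estimate with respect to the flux and the period}\label{sec3}

\begin{pro}\label{key}
Let $k,R\in\mathbb R$, and let $\psi$ be the solution of \eqref{OS} with smooth data. Then
\begin{equation}\label{H3}
\|\psi'''\|+|k|\,\|\psi''\|+k^2\|\psi'\|+|k|^3\|\psi\|\le C\|G\| .
\end{equation}
If $k\ne0$, then also
\begin{equation}\label{L2}
\|D\psi\|\le C\big(1+|k|^{-1}\big)(1+|R|)^{-2/3}\|G\| .
\end{equation}
\end{pro}

\begin{proof}
We may assume that $\psi\not\equiv0$, so that $G\not\equiv0$, and by linearity that $\|G\|=1$. Put
\[
V=\|g\|,\qquad M=\|D\omega\|,\qquad \lambda=1+|k|+|R|^{1/3}.
\]

\emph{Step 1. Estimate of $\lambda V$ in terms of $M$.}
Let $A=\|\sqrt w\,g\|$. By \eqref{re},
\[
(1+k^2)A^2\le V,\qquad \|\sqrt w\,g'\|^2\le V .
\]
Lemma \ref{A1} gives $2V^2\le3A^2+2A\|\sqrt w\,g'\|\le5A\sqrt V$. Hence
\[
V^3\le CA^2 .
\]
Inserting $(1+k^2)A^2\le V$, we get $(1+k^2)V^2\le C$. Inserting instead $A^2\le V\|wg\|$, we get $V^2\le C\|wg\|$, so that $|R|V^4\le C(1+M)V$ by \eqref{im}. Together these bounds give
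\begin{equation}\label{step1}
\lambda V\le C(1+M)^{1/3}.
\end{equation}

\emph{Step 2. Estimate of $M$ in terms of $\lambda V$.}
Let
\[
\eta(y)=\omega(1)\big(1-\lambda(1-y)\big)_++\omega(-1)\big(1-\lambda(1+y)\big)_+ ,
\]
where $t_+=\max\{t,0\}$. Since $\lambda\ge1$, the two terms are supported in nonoverlapping intervals of length $1/\lambda$, and $\omega-\eta\in H^1_0(-1,1)$. By \eqref{re} we have $b^2\le8V$, so
\[
\|D\eta\|^2=\Big(\lambda+\frac{k^2}{3\lambda}\Big)b^2\le16\lambda V .
\]
On the support of $\eta$ we have $w\le2/\lambda$, and hence $|R|w^2\le4\lambda$.

Now take $\phi=\omega-\eta$ in \eqref{weak}:
\[
M^2-iR\langle w^2g,D\omega\rangle=\langle G,D\omega\rangle+\langle D\omega-iRw^2g-G,\,D\eta\rangle .
\]
By \eqref{Ray} and $\langle\psi,\omega\rangle=-\|D\psi\|^2$, the number
\[
\langle w^2g,D\omega\rangle=2\|D\psi\|^2-\|\sqrt w\,\omega\|^2
\]
is real. Taking real parts and using \eqref{step1}, we obtain
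\[
M^2\le M+4(M+4\lambda V+1)(\lambda V)^{1/2}\le C(1+M)^{7/6}.
\]
Since $M$ is finite and $7/6<2$, it follows that
\begin{equation}\label{closed}
M\le C,\qquad \lambda V\le C .
\end{equation}

\emph{Step 3. Return to the stream function.}
Integration by parts gives
\[
k^2\|\psi''\|^2+2k^4\|\psi'\|^2+k^6\|\psi\|^2=k^2\|\omega\|^2\le M^2 .
\]
Since $\psi'''=\omega'+k^2\psi'$, this proves \eqref{H3}.

Next, \eqref{im} and \eqref{closed} give
\[
(1+|R|)\|wg\|^2\le(V+1+M)V\le\frac C\lambda\le C(1+|R|)^{-1/3}.
\]
Lemma \ref{A1} with $h=\sigma$ yields $2\|\sigma\|\le3\|w\sigma\|+2\|w\sigma'\|$. As $D\psi=wg-(0,2y\sigma)$, we find
\[
\|D\psi\|\le\|wg\|+2\|\sigma\|\le3\big(1+|k|^{-1}\big)\|wg\| ,
\]
and \eqref{L2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
First let $\BF$ be a trigonometric polynomial in $x$ with coefficients in $C^\infty([-1,1])$. Lemma \ref{exist} gives a solution $\Bv$ of \eqref{lin}--\eqref{linBC} whose $n$-th mode is $(-\psi',ik\psi)e^{ikx}$. By \eqref{H3} and Parseval's identity,
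\[
\|\nabla^2\Bv\|_\Omega\le C\|\BF\|_\Omega .
\]
By \eqref{poincare}, $\|\Bv\|_\Omega\le\|\nabla\Bv\|_\Omega\le\|\Delta\Bv\|_\Omega$. This proves \eqref{main}. For $n\neq0$ we have $|k|^{-1}\le L$ and $1+|R|\ge\frac34(1+\Phi)/(1+L)$, so \eqref{L2} gives \eqref{decay}.

Such forces are dense in $L^2(\Omega)$. By linearity and \eqref{main}, the solutions for a convergent sequence of them converge in $H^2(\Omega)$. This gives existence and both estimates for every $\BF\in L^2(\Omega)$.

Finally, let $\Bv\in H^2(\Omega)$ be a solution with $\BF=0$. Each Fourier coefficient of its stream function solves the homogeneous problem \eqref{OS} in the sense of distributions. It is therefore smooth, and it vanishes by Lemma \ref{exist}.
\end{proof}

\section{The nonlinear problem}\label{sec4}

In Sections \ref{sec4} and \ref{sec5} we assume $L\le L_0$, and constants may depend on $L_0$. We use two observations from \cite{SWX1}: the nonzero modes decay as $\Phi$ grows, and every term of $\Bv\cdot\nabla\Bv$ contains $v_2$ or one of its derivatives.

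Let $\T\Bf$ be the solution of \eqref{lin}--\eqref{linBC} with force $\Bf$, and put
\[
\mu=(1+\Phi)^{1/6},\qquad S(\Bv)=\sup_x\|\partial_y\Bv(x,\cdot)\| .
\]

\begin{lemma}\label{bounds}
If $\Bf\in L^2(\Omega)$ and $\Bv=\T\Bf$, then
\begin{alignat}{2}
\|\nabla\Q\Bv\|_\Omega&\le C\mu^{-2}\|\Bf\|_\Omega,\qquad&
\|\partial_x\Bv\|_\Omega&\le CL^{1/2}\mu^{-1}\|\Bf\|_\Omega,\label{b1}\\
S(\Q\Bv)&\le C\mu^{-1}\|\Bf\|_\Omega,&
S(\Bv)&\le CL^{-1/2}\|\Bf\|_\Omega .\label{b2}
\end{alignat}
\end{lemma}

\begin{proof}
Theorem \ref{thm1}, \eqref{poincare} and \eqref{wirtinger} give
\begin{align*}
\|\nabla\Q\Bv\|_\Omega^2&\le\|\Q\Bv\|_\Omega\|\Delta\Bv\|_\Omega\le C\mu^{-4}\|\Bf\|_\Omega^2,\\
\|\partial_x\Bv\|_\Omega^2&\le\|\nabla\Q\Bv\|_\Omega\cdot L\|\partial_x^2\Bv\|_\Omega\le CL\mu^{-2}\|\Bf\|_\Omega^2 .
\end{align*}
By \eqref{trace} and \eqref{wirtinger},
\[
S(\Q\Bv)^2\le3\|\partial_y\Q\Bv\|_\Omega\|\partial_x\partial_y\Bv\|_\Omega\le C\mu^{-2}\|\Bf\|_\Omega^2 .
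\]
The bound for $S(\Bv)$ follows from \eqref{trace}, \eqref{main} and $L\le L_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\B(\Bf_1,\Bf_2)=\T\Bf_1\cdot\nabla\T\Bf_2$. When \eqref{b1} and \eqref{b2} are inserted in \eqref{product}, the powers of $L$ cancel. Thus, for some $K=K(L_0)$,
\[
\|\B(\Bf_1,\Bf_2)\|_\Omega\le K\mu^{-1}\|\Bf_1\|_\Omega\|\Bf_2\|_\Omega .
\]
The field $\Bu=\BU+\T\Bf$ solves \eqref{NS}--\eqref{BC} provided that
\begin{equation}\label{fixed}
\Bf=\BF-\B(\Bf,\Bf).
\end{equation}
Let $\rho=\mu/(4K)$ and $\varepsilon\le1/(8K)$, so that $\|\BF\|_\Omega\le\rho/2$. The right side of \eqref{fixed} maps the ball $\|\Bf\|_\Omega\le\rho$ into itself, with Lipschitz constant at most $1/2$. Hence \eqref{fixed} has exactly one solution in this ball. It satisfies $\|\Bf\|_\Omega\le\|\BF\|_\Omega+\frac14\|\Bf\|_\Omega$, so $\|\Bf\|_\Omega\le2\|\BF\|_\Omega$.

Since $u_2=\partial_x\Psi$, we have $u_2=\Q u_2$. The estimate \eqref{nonlin} now follows from \eqref{main} and \eqref{decay}.
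\end{proof}

\section{Uniqueness for the nonlinear problem}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\Bu=\BU+\Bv$ be any solution satisfying \eqref{class}, with $\varepsilon_1\le1$. Since $\partial_xv_1=-\partial_yv_2$,
\[
\theta:=\|\partial_x\Bv\|_\Omega=\|\nabla u_2\|_\Omega\le\varepsilon_1\mu^{1/2}.
\]
Put $\Bf=\BF-\Bv\cdot\nabla\Bv\in L^2(\Omega)$. Then $\Bv=\T\Bf$, and $\Bf$ solves \eqref{fixed}. We show that $\|\Bf\|_\Omega\le\rho$, which identifies $\Bu$ with the solution constructed in Section \ref{sec4}.

Write $\Bv=(m(y),0)+\Q\Bv$, and denote averages in $x$ by the subscript $0$. The average of the first momentum equation is
\[
-m''+(\partial_xP)_0=F_{1,0}-(v_2\,\Q v_1)_0' .
\]
Here $(\partial_xP)_0$ is constant, because $\partial_yP$ is periodic. Multiply by $m$ and integrate over $\Omega$. The pressure drops out, since $\inte m\,dy=0$. Using \eqref{poincare}, \eqref{wirtinger} and \eqref{sup}, we obtain
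\[
\|m'\|_\Omega\le\|\BF\|_\Omega+\|v_2\,\Q v_1\|_\Omega\le\|\BF\|_\Omega+L\theta\,S(\Q\Bv).
\]
Hence, by \eqref{b2},
\[
S(\Bv)\le(2\pi L)^{-1/2}\|m'\|_\Omega+S(\Q\Bv)\le L^{-1/2}\|\BF\|_\Omega+C(1+\theta)\mu^{-1}\|\Bf\|_\Omega .
\]
Also $L^{-1/2}\theta\le C\mu^{-1}\|\Bf\|_\Omega$ by \eqref{b1}. Therefore \eqref{product} gives
\begin{align*}
\|\Bf\|_\Omega\le\|\BF\|_\Omega+2\theta S(\Bv)
&\le\|\BF\|_\Omega+C\mu^{-1}\big(\|\BF\|_\Omega+\theta+\theta^2\big)\|\Bf\|_\Omega\\
&\le\|\BF\|_\Omega+C(\varepsilon+\varepsilon_1)\|\Bf\|_\Omega .
\end{align*}
Choose $\varepsilon$ and $\varepsilon_1$ with $C(\varepsilon+\varepsilon_1)\le1/2$. Then $\|\Bf\|_\Omega\le2\|\BF\|_\Omega\le\rho$, as required.

Conversely, by \eqref{poincare} and \eqref{b1}, the solution of Section \ref{sec4} satisfies
\[
\|u_2\|_{H^1(\Omega)}\le C\mu^{-2}\|\BF\|_\Omega\le C\varepsilon .
\]
So it satisfies \eqref{class} once $\varepsilon$ is decreased until $C\varepsilon\le\varepsilon_1$.
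\end{proof}

\appendix
\section{Two elementary lemmas}

\begin{lemma}\label{A1}
Every scalar or vector function $h\in C^1([-1,1])$ satisfies
\[
2\|h\|^2\le3\inte w|h|^2\,dy+2\inte w|h|\,|h'|\,dy .
\]
\end{lemma}

\begin{proof}
Expand $\inte(yw|h|^2)'\,dy=0$ and use $(yw)'=3w-2$.
\end{proof}

\begin{lemma}\label{A2}
Every $h\in H^1(\Omega)$ satisfies
\begin{equation}\label{wirtinger}
\|\Q h\|_\Omega\le L\|\partial_xh\|_\Omega .
\end{equation}
If $\Bv,\Bz\in H^2(\Omega)$ vanish at $y=\pm1$, then
\begin{gather}
\|\Bv\|_\Omega\le\|\partial_y\Bv\|_\Omega,\qquad \|\nabla\Bv\|_\Omega^2\le\|\Bv\|_\Omega\|\Delta\Bv\|_\Omega,\label{poincare}\\
\|\Bv\|_{L^\infty(\Omega)}\le S(\Bv),\label{sup}\\
S(\Bv)^2\le(2\pi L)^{-1}\|\partial_y\Bv\|_\Omega^2+2\|\partial_y\Bv\|_\Omega\|\partial_x\partial_y\Bv\|_\Omega .\label{trace}
\end{gather}
If in addition $\operatorname{div}\Bv=0$, then
\begin{equation}\label{product}
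\|\Bv\cdot\nabla\Bz\|_\Omega\le S(\Bv)\|\partial_x\Bz\|_\Omega+\|\partial_x\Bv\|_\Omega\,S(\Bz).
\end{equation}
\end{lemma}

\begin{proof}
Parseval's identity gives \eqref{wirtinger}. Integrating from the nearer wall, we have
\[
|v_j(x,y)|^2\le(1-|y|)\,\|\partial_yv_j(x,\cdot)\|^2,\qquad j=1,2 .
\]
This gives \eqref{sup} and the first part of \eqref{poincare}. The second part follows by integration by parts. The function $x\mapsto\|\partial_y\Bv(x,\cdot)\|^2$ is bounded by its mean plus the $L^1$ norm of its derivative, which gives \eqref{trace}.

If $\operatorname{div}\Bv=0$, the pointwise bound above also gives $|v_2(x,y)|\le\|\partial_xv_1(x,\cdot)\|$. Hence
\[
\|v_2\partial_y\Bz\|_\Omega\le\|\partial_x\Bv\|_\Omega\,S(\Bz).
\]
Since $\|v_1\partial_x\Bz\|_\Omega\le S(\Bv)\|\partial_x\Bz\|_\Omega$ by \eqref{sup}, we obtain \eqref{product}.
\end{proof}

\end{document}
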